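\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\vv}{\varepsilon}

\title{\bf Gradient Estimates without Self-Improvement on Manifolds of Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By embedding time-dependent one-dimensional diffusions in a warped product, we construct, for every $n\ge4$ and $p_0\in(1,\infty)$, a complete metric on $\R^n$ of bounded geometry and at most Euclidean volume growth whose heat semigroup satisfies
$$|\nn P_tf|\le C(P_t|\nn f|^p)^{1/p},\qquad t>0,\ f\in C_0^\infty,$$
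for some constant $C$ if and only if $p\ge p_0$. In particular, for the Laplace--Beltrami operator the Driver--Melcher inequality does not imply the H.-Q. Li inequality, even if the curvature is bounded and the constant is arbitrarily close to $1$. On the same manifolds, Hamilton's gradient estimate and the heat kernel log-Sobolev inequality fail with every constant.
\end{abstract}

\noindent AMS subject Classification: 58J35, 58J65, 60J60.\\
Keywords: heat semigroup, gradient estimate, bounded geometry, Harnack inequality.

\section{Introduction}

Let $P_t=e^{t\Delta}$ be the heat semigroup of a complete connected Riemannian manifold $M$. For $p\in[1,\infty)$, let $C_p(M)\in[1,\infty]$ be the best constant in
\begin{equation}\label{G}
|\nn P_tf|\le C(P_t|\nn f|^p)^{1/p},\qquad t>0,\ f\in C_0^\infty(M).
\end{equation}
By Jensen's inequality, $C_p(M)$ is non-increasing in $p$. A basic fact of the Bakry--\'Emery theory is that \eqref{G} improves itself when $C=1$: if $C_p(M)=1$ for one $p$, then $\mathrm{Ric}\ge0$ and $C_1(M)=1$. See \cite{BGL,RS}, and \cite{Sa} for metric measure spaces. The case $p=1$ is the most useful one. With any finite constant it yields (cf. \cite{BBBC,BGL}) the log-Sobolev inequality
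\begin{equation}\label{LS}
P_t(f^2\log f^2)-P_tf^2\log P_tf^2\le Kt\,P_t|\nn f|^2,\qquad t>0,\ f\in C_0^\infty(M),
\end{equation}
and its reverse form, hence also Hamilton's estimate \cite{Ha}
\begin{equation}\label{HA}
|\nn\log P_tf|^2\le\frac Kt\log\frac1{P_tf},\qquad t>0,\ f\in C_0^\infty(M;[0,1]),\ f\not\equiv0.
\end{equation}

Estimates with $C>1$ serve as a substitute for non-negative curvature. On the Heisenberg group, \eqref{G} was proved for $p>1$ by Driver and Melcher \cite{DM} and for $p=1$ by H.-Q. Li \cite{Li}; see \cite{Me} for $p>1$ on nilpotent groups. On manifolds, the case $p=2$ enters the study of Riesz transforms \cite{CD,CDLY}, and it is a form of the weak Bakry--\'Emery condition of \cite{St}. Kuwada identified \eqref{G} with a Wasserstein bound of the conjugate exponent, and observed that it is unclear which condition makes such estimates independent of $p$ \cite[Remark 2.3(v)]{Ku}.

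Several results point towards independence of $p$. Under volume doubling and Gaussian upper bounds, the $L^2$ estimate with $P_{ct}$ on the right is equivalent to $\|\nn P_t\|_{\infty\to\infty}\le C/\sqrt t$, see \cite{CJKS}. Recently, estimates of type \eqref{G} were derived from Li--Yau inequalities in \cite{LY}, and an $L^1$ estimate was obtained for non-convex Langevin diffusions in \cite{UF}. For diffusions with drift, the behaviour of the synchronous coupling is known to depend on the exponent \cite{Mo}, but the failure of one coupling gives no lower bound for the semigroup. We know of no earlier Riemannian manifold on which $C_p(M)$ is finite for one exponent and infinite for another.

In this paper we show that \eqref{G} has no self-improvement, even under bounded geometry. By this we mean bounded sectional curvature and positive injectivity radius. On such a manifold \eqref{G}, \eqref{LS} and \eqref{HA} hold on every bounded time interval, so the obstruction has to be global.

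\begin{thm}\label{T1}
Let $n\ge4$, $p_0\in(1,\infty)$ and $\vv>0$. There is a smooth complete metric on $M=\R^n$, of bounded geometry and with $\sup_{z\in M,R>0}R^{-n}\mathrm{vol}\,B(z,R)<\infty$, such that:
\begin{enumerate}
\item[$(1)$] $C_{p_0}(M)\le3^{(1/2-1/p_0)^+}+\vv$. In particular, $C_{p_0}(M)\le1+\vv$ if $p_0\le2$.
\item[$(2)$] $C_p(M)=\infty$ for every $p\in[1,p_0)$.
\item[$(3)$] Neither \eqref{LS} nor \eqref{HA} holds, whatever the constant $K$.
\end{enumerate}
\end{thm}

The theorem does not cover $n=2,3$, and it does not decide whether the estimates for all $p>1$ together imply the one for $p=1$.

Taking $p_0=2$ also separates the log-Harnack inequality from the Harnack inequality of F.-Y. Wang \cite{W97}. With the Euclidean constants, each of them is equivalent to $\mathrm{Ric}\ge0$. Let $\rho$ be the Riemannian distance.

\begin{cor}\label{C1}
For any $n\ge4$ and $C>1$ there is a complete $n$-dimensional manifold of bounded geometry such that, for all $t>0$ and $f\in C_b^1(M)$,
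\begin{gather}
2C^{-2}t|\nn P_tf|^2\le P_tf^2-(P_tf)^2\le2C^2tP_t|\nn f|^2,\label{PO}\\
P_t\log f(z')\le\log P_tf(z)+\frac{C^2\rho(z,z')^2}{4t}\quad\text{if }f\ge1,\label{LH}
\end{gather}
whereas there is no constant $K$ for which
\begin{equation}\label{WH}
(P_tf(z))^\alpha\le P_tf^\alpha(z')\exp\Big[\frac{K\alpha\rho(z,z')^2}{(\alpha-1)t}\Big]
\end{equation}
holds for all $\alpha>1$, $t>0$, $z,z'\in M$ and $0\le f\in C_0^\infty(M)$.
\end{cor}

The manifolds are assembled from one-dimensional models. Let $\D$ be the class of $b\in C_b^\infty(\R^2)$ such that $b(s,\cdot)=0$ for $s$ outside a compact subset of $(-1,2)$, and $\pp_yb$ has compact support. For $b\in\D$ and a Brownian motion $B$, consider
$$dY_s=b(s,Y_s)\,ds+\sqrt2\,dB_s,\qquad J_{s,t}=\exp\int_s^t\pp_yb(s',Y_{s'})\,ds'.$$
Write $\E^{s,y}$ for the expectation given $Y_s=y$. For a fixed $q\in(1,\infty)$, put
$$T\phi(y)=\E^{0,y}\phi(Y_1),\qquad h_b(s,y)=\E^{s,y}J_{s,\infty}^q,\qquad \eta(b)=\sup|\log h_b|.$$

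\begin{prp}\label{P1}
Let $1<p<q/(q-1)$ and $\eta,K>0$. For each of the following inequalities there exist $b\in\D$ with $\eta(b)<\eta$, $\phi\in C_0^\infty(\R)$ and $y_1<y_2$ for which it holds:
\begin{gather}
T\phi(y_2)-T\phi(y_1)>K\int_{y_1}^{y_2}(T|\phi'|^p)^{1/p}\,dy,\label{a}\\
\big\{T(\phi^2\log\phi^2)-T\phi^2\log T\phi^2\big\}(y_1)>K\,T|\phi'|^2(y_1),\label{b}\\
\sqrt{-\log T\phi(y_1)}-\sqrt{-\log T\phi(y_2)}>K(y_2-y_1),\quad 0\le\phi\le1,\ \phi\not\equiv0.\label{c}
\end{gather}
\end{prp}

We turn the time variable of these models into a radial coordinate with a large drift, a device related to Perelman's construction in \cite[Section 6]{Pe}. The drift is produced by the growth of a spherical fibre, so the Laplacian is an operator of Gruschin type. To estimate its semigroup, we condition on the base process and differentiate the random clock of the fibre. This is the technique of \cite{W14}, where the fibre is Euclidean. It lets the mixing in the fibre absorb the negative curvature of the warped product.

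Section 2 deduces Theorem \ref{T1} from Proposition \ref{P1}. The corollary and the proposition are proved in Section 3, the latter independently of Section 2.

\section{Proof of Theorem \ref{T1}}

In this section $d=n-2\ge2$, $q=p_0/(p_0-1)$, $a=q\wedge2$, and $|v|_a=(|v_1|^a+|v_2|^a)^{1/a}\ge|v|$ for $v\in\R^2$. Throughout the paper, $\chi\in C_0^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$.

Fix a smooth increasing concave function $\ell$ on $[0,\infty)$ with $\ell(r)=r$ for $r\le1/2$ and $\ell(r)=r^{3/4}$ for $r\ge2$. Let $F$ be a smooth positive function of $x=(r,y)\in(0,\infty)\times\R$ which equals $\ell(r)$ for $r\le2$. In polar coordinates $(r,\theta)$ on $\R^{d+1}$,
\begin{equation}\label{met}
g=dr^2+dy^2+F(r,y)^2g_{\mathbb S^d}
\end{equation}
is a smooth metric on $M=\R^{d+1}\times\R$, and
$$\Delta=L+F^{-2}\Delta^S,\qquad L=\pp_r^2+\pp_y^2-\nn U\cdot\nn,\qquad U=-d\log F.$$
The superscript $S$ refers to the unit sphere. The $L$-diffusion $X_s$ and its derivative process $v_s$ solve
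$$dX_s=-\nn U(X_s)\,ds+\sqrt2\,dB_s,\qquad \dot v_s=-\nn^2U(X_s)v_s,$$
where now $B$ is two-dimensional. The pair has generator $\LL=L-\langle\nn^2U\,v,\nn_v\rangle$.

Given $\delta\in(0,1/2)$, put $r_0=\delta^{-8}$ and $r_1=\delta^{-4q}r_0$. We use two assumptions.

\paragraph{(A1)} $F=\ell$ for $r\le2r_1$, and for $r\ge2$,
$$F\ge1,\qquad |\nn F|^2+F\|\nn^2F\|\le r^{-1/4},\qquad -\pp_rU\ge\frac3{2r}.$$

\paragraph{(A2)} There is a function $V(x,v)$ on $\{r\ge r_0\}\times\R^2$, of class $C^2$ in $x$ and $C^1$ in $v$, such that $\LL V\le0$, $V\ge|v|_a^q$, and
$$V\le(1+2\delta)|v|_a^q\ \text{ for }r\ge r_1,\qquad V\ge\delta^{-q}|v|_a^q\ \text{ for }r=r_0.$$

\begin{thm}\label{T2}
Assume {\bf(A1)} and {\bf(A2)}. Then $M$ is complete, has bounded geometry, and satisfies the volume bound of Theorem \ref{T1}. If $\delta$ is small enough, depending only on $d,p_0,\vv$, then $C_{p_0}(M)\le3^{1/a-1/2}+\vv$.
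\end{thm}

\begin{proof}
Write $p=p_0$. Constants $c$ depend only on $d$, $p$ and the fixed function $\ell$.

(a) \emph{Geometry.} The projection of $M$ to the closed half-plane is proper and $1$-Lipschitz, so $M$ is complete. The eigenvalues of the curvature operator are $0$, $(1-|\nn F|^2)/F^2$, and those of $-\nn^2F/F$. They are bounded for $r\ge2$. The region $\{r\le2r_1\}$ is the product of a line and a compact ball of non-negative curvature.

The function $F$ is $1$-Lipschitz. Let $z=(x,\theta)$. If $R\ge F(x)/2$, then $F\le3R$ on $B(z,R)$, so $\mathrm{vol}\,B(z,R)\le cR^{d+2}$. If $R<F(x)/2$, then over the disc of radius $R$ about $x$ the metric is uniformly comparable to that of $\R^2\times F(x)\mathbb S^d$, so the volume is comparable to $R^n$. This proves the volume bound. Together with the product structure near $r=0$, it also bounds the volume of unit balls from below. Under bounded curvature, the latter implies a positive injectivity radius \cite{CGT}.

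(b) \emph{Estimates on the fibre.} As $\mathbb S^d$ has $\mathrm{Ric}\ge1$, for $Q>0$ we have
\begin{equation}\label{S1}
|\nn^SP^S_Q\varphi|\le e^{-Q}P^S_Q|\nn^S\varphi|.
\end{equation}
The Bismut formula \cite{EL} gives $|\nn^SP_Q^S\varphi|\le cQ^{-1/2}(P^S_Q|\varphi|^p)^{1/p}$. Writing $P^S_Q=P^S_{Q/2}P^S_{Q/2}$ and using \eqref{S1}, we gain a factor $e^{-Q/2}$ in this bound. Now $\Delta^S=\sum_iA_i^2$ for rotation fields $A_i$, which commute with $P^S_Q$. Applying the bound to each $A_i\varphi$, we get
\begin{equation}\label{S2}
|\Delta^SP^S_Q\varphi|\le cQ^{-1/2}e^{-Q/2}(P^S_Q|\nn^S\varphi|^p)^{1/p}.
\end{equation}

(c) \emph{A derivative formula.} Fix $t_0>0$, and let $C^*$ be the best constant in \eqref{G} for $t\le t_0$. It is finite because the Ricci curvature is bounded below. For $t\le t_0$ and $f\in C_0^\infty(M)$, put
$$u_s=P_{t-s}f,\qquad \hat u_s=P_{t-s}|\nn f|^p.$$
Take $z=(x,\theta)$ with $r\ge r_1$, and a unit vector $\xi=(v,e/F(x))$ at $z$. Thus $e\in T_\theta\mathbb S^d$ and $|v|^2+|e|^2=1$. Start $(X_s,v_s)$ at $(x,v)$. Let $\zeta$ be the minimum of $t$ and the hitting time of $\{r=r_0\}$, and for $s\le\zeta$ set
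$$Q_s=\int_0^sF^{-2}(X_{s'})\,ds',\quad D_s=\int_0^s\langle\nn F^{-2}(X_{s'}),v_{s'}\rangle\,ds',\quad Z_s=e^{-Q_s/4}F(X_s).$$
The function $w(s,x,Q,\theta)=P^S_Q[u_s(x,\cdot)](\theta)$ is annihilated by $\mathscr A=\pp_s+L+F^{-2}\pp_Q$. So are $\pp_Qw$ and $\nn^S_ew$, while
$$\mathscr A\nn_xw=\nn^2U\,\nn_xw-(\pp_Qw)\nn F^{-2}.$$
By It\^o's formula,
$$\mathscr M_s=\big\{\langle\nn_xw,v_s\rangle+D_s\,\pp_Qw+Z_0^{-1}\nn^S_ew\big\}(s,X_s,Q_s,\theta)$$
is a local martingale up to $\zeta$, and $\mathscr M_0=\nn_\xi P_tf$.

Since $|\nn u_s|^2=|\nn_xu_s|^2+F^{-2}|\nn^Su_s|^2$, the estimates \eqref{S1}, \eqref{S2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{MB}
|\mathscr M_s|\le(\Xi_s+\mathscr E_s)\big\{P^S_{Q_s}[|\nn u_s|^p(X_s,\cdot)](\theta)\big\}^{1/p},
\end{equation}
where
$$\Xi_s=\big(|v_s|^2+|e|^2Z_s^2/Z_0^2\big)^{1/2},\qquad \mathscr E_s=cQ_s^{-1/2}e^{-Q_s/2}F(X_s)|D_s|.$$
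On $\{r\ge r_0\}$ both $\nn U$ and $\nn^2U$ are bounded. Hence $|v_s|$ and $|D_s|/Q_s$ are bounded for $s\le\zeta$. As $|\nn u_s|$ is bounded too, $\sup_{s\le\zeta}|\mathscr M_s|$ is dominated by a multiple of $\sup_{s\le\zeta}F(X_s)$, which is integrable. Therefore $\nn_\xi P_tf=\E\mathscr M_\zeta$.

The process $P^S_{Q_s}[\hat u_s(X_s,\cdot)](\theta)$ is a bounded martingale. Moreover, $|\nn u_\zeta|^p=\hat u_\zeta$ if $\zeta=t$, and $|\nn u_\zeta|^p\le(C^*)^p\hat u_\zeta$ otherwise. So \eqref{MB} and H\"older's inequality yield
\begin{equation}\label{HO}
|\nn_\xi P_tf|\le\Big\{\|\Xi_\zeta+\mathscr E_\zeta\|_q+C^*\|(\Xi_\zeta+\mathscr E_\zeta)1_{\{\zeta<t\}}\|_q\Big\}\hat u_0(z)^{1/p}.
\end{equation}

(d) \emph{Moments.} By {\bf(A2)}, $V(X_s,v_s)$ is a supermartingale up to $\zeta$. Thus, for stopping times $\tau\le\zeta$,
\begin{equation}\label{M1}
\|v_\tau\|_q\le(1+2\delta)|v|_a,\qquad \|v_\zeta1_{\{\zeta<t\}}\|_q\le c\delta.
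\end{equation}
By {\bf(A1)}, $Lr^{-1/2}\le0$, so $\mathbb P(\zeta<t)\le(r_0/r_1)^{1/2}=\delta^{2q}$. On $\{r\ge r_0\}$ we also have $|\nn F|\le\delta$ and
$$LF^{2q}\le2q(d+2q+1)\delta^2F^{2q-2}.$$
Hence $Z_s^{2q}$ is a supermartingale once $(d+2q+1)\delta^2\le1/4$. Minkowski's inequality in $L^{q/a}$ and H\"older's inequality now give
$$\|\Xi_\zeta\|_q\le(1+2\delta)(|v|_a^a+|e|^a)^{1/a}\le(1+2\delta)3^{1/a-1/2},\qquad \|\Xi_\zeta1_{\{\zeta<t\}}\|_q\le c\delta.$$

To treat $\mathscr E_\zeta$, note that
$$|D_\zeta|\le2\delta\int_0^\zeta\frac{|v_s|}{F(X_s)}\,dQ_s,\qquad \frac{F(X_\zeta)}{F(X_s)}=e^{(Q_\zeta-Q_s)/4}\frac{Z_\zeta}{Z_s}.$$
Let $\tau_l=\inf\{s:Q_s\ge l\}\wedge\zeta$. Since $Q_s\le Q_\zeta$, we obtain
$$\mathscr E_\zeta\le c\delta\int_0^\infty l^{-1/2}e^{-l/2}|v_{\tau_l}|\frac{Z_\zeta}{Z_{\tau_l}}\,dl.$$
Conditionally on the past at $\tau_l$, the $q$-th moment of $Z_\zeta/Z_{\tau_l}$ is at most $1$. So \eqref{M1} implies $\|\mathscr E_\zeta\|_q\le c\delta$. By \eqref{HO}, for all $t\le t_0$,
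\begin{equation}\label{OUT}
|\nn P_tf|\le C'(P_t|\nn f|^p)^{1/p}\ \text{ on }\{r\ge r_1\},\qquad C':=3^{1/a-1/2}+c\delta(1+C^*).
\end{equation}

(e) \emph{Conclusion.} If $z\in\{r<r_1\}$, run the $\Delta$-diffusion $z_s$ from $z$ until the minimum $\zeta'$ of $t$ and the hitting time of $\{r=r_1\}$. In this region $\mathrm{Ric}\ge0$, so Bochner's formula and Kato's inequality show that $|\nn u_s|(z_s)$ is a bounded submartingale. By \eqref{OUT} and $C'\ge1$,
$$|\nn P_tf|(z)\le\E|\nn u_{\zeta'}|(z_{\zeta'})\le C'\,\E\,\hat u_{\zeta'}(z_{\zeta'})^{1/p}\le C'\hat u_0(z)^{1/p}.$$
Thus $C^*\le C'$. As $C^*$ is finite, $C^*\le(3^{1/a-1/2}+c\delta)/(1-c\delta)$ for small $\delta$, and this bound does not depend on $t_0$.
\end{proof}

We next place a one-dimensional model in the half-plane. Let $b\in\D$ and $N\ge d+1$. Choose a smooth non-increasing function $\beta_N\ge3d/(4r)$ on $(0,\infty)$ which equals $N$ on $[N,6N]$ and equals $3d/(4r)$ outside a compact set. With $s=r/N-3$, define
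$$\Psi_N(r,y)=-\chi(y/\sqrt N)\int_0^yb(s,y')\,dy',\qquad U_N=\Psi_N-\int_1^r\beta_N.$$
Then $\Psi_N$ has compact support in $\Sigma_N=\{N\le r\le5N\}$. Let $L_N$ and $\LL_N$ be the generators associated with $U_N$. Since $b\in C_b^\infty$ and $\pp_yb$ has compact support, as $N\to\infty$ we have, uniformly,
\begin{equation}\label{PS}
\pp_r\Psi_N=O(N^{-1/2}),\quad \pp_y\Psi_N=O(1),\quad \nn^2\Psi_N=\mathrm{diag}(0,-\pp_yb)+O(N^{-1/2}).
\end{equation}
Moreover, $-\pp_y\Psi_N=b$ for $|y|\le\sqrt N$.

\begin{lem}\label{L1}
Suppose $\eta(b)<\eta\le1/2$. For large $N$ there is a function $H_N(x,v)$, smooth in $x$, $C^1$ in $v$, and equal to $|v|_a^q$ outside $\Sigma_N$, such that for $v\neq0$,
$$e^{-\eta}\le\frac{H_N}{|v|_a^q}\le e^\eta,\qquad \LL_NH_N\le9\eta1_{\Sigma_N}H_N,\qquad |\pp_r\Psi_N|+2|\pp_r\log H_N|\le1.$$
\end{lem}

\begin{proof}
The function $h=h_b$ is smooth with bounded derivatives for $s\ge-2$, equals $1$ for $s\ge2$, and solves the Feynman--Kac equation
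$$h_s+h_{yy}+bh_y+qb_yh=0.$$
As $|y|\to\infty$, $h\to1$ uniformly in $s\ge-2$. Since $h_{yy}$ is bounded, also $h_y\to0$ uniformly.

Take a smooth $\kappa:\R\to[0,1]$ with $\kappa=0$ for $s\le-2$, $\kappa=1$ for $s\ge-1$, and $|\kappa'|\le2$. Put $\tilde h(r,y)=1+\kappa(s)(h(s,y)-1)$. On $\Sigma_N$ we have $\beta_N\pp_r=\pp_s$, and $b=0$ wherever $\kappa\ne1$. So \eqref{PS} gives
\begin{equation}\label{TH}
L_N\tilde h+qb_y\tilde h=\kappa'(h-1)+o(1)\le4\eta+o(1)\quad\text{uniformly on }\Sigma_N.
\end{equation}

Let $G(k,v)=(|v_1|^a+k^{a/q}|v_2|^a)^{q/a}$ and $H_N=G(\tilde h,v)$. As $a\le q$, $G$ is concave in $k>0$. It satisfies
$$v_2\pp_{v_2}G=qk\,\pp_kG,\qquad 0\le\pp_kG\le G/k,$$
and $|v||\nn_vG|\le cG$ for $k\in[1/2,2]$. Since $e^{-\eta}\le\tilde h\le e^\eta$, \eqref{PS} and \eqref{TH} imply that on $\Sigma_N$,
$$\LL_NH_N\le\pp_kG\cdot(L_N\tilde h+qb_y\tilde h)+o(1)H_N\le(8\eta+o(1))H_N.$$
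Outside $\Sigma_N$, $\LL_NH_N=\beta_N'\,v_1\pp_{v_1}G\le0$. Finally, $\pp_r\log H_N=O(1/N)$.
\end{proof}

\begin{lem}\label{L2}
Let $b\in\D$, $\phi\in C_0^\infty(\R)$ and $f_N(r,y,\theta)=\chi(2r/N-8)\phi(y)$. Consider metrics of the form \eqref{met} for which $U-U_N$ is constant on $[N,6N]\times[-\sqrt N,\sqrt N]$. For every continuous $\Gamma:\R^2\to\R$,
$$\lim_{N\to\infty}P_1\big[\Gamma(f_N,|\nn f_N|)\big](3N,y,\theta)=T\big[\Gamma(\phi,|\phi'|)\big](y),$$
locally uniformly in $y$ and uniformly over these metrics.
\end{lem}

\begin{proof}
Start $X=(X^1,X^2)$ at $(3N,y)$, and let $\sigma_t=X^1_t/N-3$. Until $X$ leaves the rectangle,
$$d\sigma_t=\big(1+O(N^{-3/2})\big)dt+\sqrt2N^{-1}dB^1_t,\qquad dX^2_t=b(\sigma_t,X^2_t)\,dt+\sqrt2\,dB^2_t.$$
So the probability of leaving before time $1$ tends to $0$. By Gronwall's lemma, $(\sigma_1,X_1^2)\to(1,Y_1)$ in probability, locally uniformly in $y$. It remains to note that $|\nn f_N|=\chi(2r/N-8)|\phi'|+O(1/N)$.
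\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\delta$ as in Theorem \ref{T2}. Choose $p_j\in(1,p_0)$ increasing to $p_0$, and $\eta_j>0$ whose sum $\eta_*$ satisfies
$$e^{2\eta_*}(1+\delta+900\eta_*)\le1+2\delta.$$
Apply Proposition \ref{P1} with $p=p_j$, $\eta=\eta_j$ and $K=j$, using \eqref{a}, \eqref{b} and \eqref{c} in turn as $j$ increases. This gives $b_j$ and $\phi_j$. Take $N_j$ so large that Lemma \ref{L1} applies, and that the chosen strict inequality survives when $T,\phi_j,|\phi_j'|$ are replaced by $P_1,f_{N_j},|\nn f_{N_j}|$ as in Lemma \ref{L2}. From now on the subscript $j$ refers to the pair $(b_j,N_j)$.

(a) \emph{The metric.} The function
$$W_j(r,y)=\Psi_j(r,y)-\int_0^r\Big(\beta_j(r')-\frac{3d}{4r'}\Big)dr'$$
belongs to $C_b^\infty$. For some $0<k_j<k_j'$, it vanishes for $r\le k_j$ and is constant for $r\ge k_j'$. Take $\lambda_j$ with $\lambda_1k_1>2r_1$ and $\lambda_{j+1}k_{j+1}>\lambda_jk_j'+1$, and define
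$$U(x)=-d\log\ell(r)+\sum_{j\ge1}W_j(x/\lambda_j),\qquad F=e^{-U/d}.$$
For $\lambda_jk_j\le r\le\lambda_{j+1}k_{j+1}$, the difference $U(x)-U_j(x/\lambda_j)$ is constant, and
$$F=c_jr^{3/4}e^{-W_j(x/\lambda_j)/d}.$$
In this range, therefore, $F\ge r^{3/4}/c_j'$ and $|\nn F|^2+F\|\nn^2F\|\le c_j'r^{-1/2}$. The constants $c_j,c_j'$ do not depend on the sequence $(\lambda_i)$. So we can choose the $\lambda_j$ successively so large that the first two inequalities of {\bf(A1)} hold. For $2\le r\le\lambda_1k_1$ they hold because $F=r^{3/4}$.

(b) \emph{Proof of $(1)$.} Let $H(x,v)=H_j(x/\lambda_j,v)$ on $\lambda_j\Sigma_j$, and $H=|v|_a^q$ elsewhere. Consider the region $r\ge2$. By Lemma \ref{L1} and scaling, $\LL H\le9\eta_j\lambda_j^{-2}H$ on $\lambda_j\Sigma_j$, and $\LL H\le0$ elsewhere. Both $-\pp_rU$ and $\tilde\beta:=-\pp_rU+2\pp_r\log H$ are at least $3d/(4r)\ge3/(2r)$ off these strips. On $\lambda_j\Sigma_j$ both are at least
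$$\frac{N_j-1}{\lambda_j}\ge\frac3{2r}+\frac{N_j}{2\lambda_j}.$$
In particular, {\bf(A1)} holds.

Let $m_0(r)=(1+r^2)^{-1/4}$. Then $m_0''+\frac3{2r}m_0'=-\frac54(1+r^2)^{-9/4}$, and $m_0'\le-1/25$ on $[1,5]$. Put
$$m(r)=1+\delta^{-q}(r_0/r)^{1/2}+900\sum_{j\ge1}\eta_j\,m_0\Big(\frac r{\lambda_jN_j}\Big).$$
We have $m'\le0$ and $m''+\frac3{2r}m'\le0$, and $m\le1+\delta+900\eta_*\le2$ for $r\ge r_1$. Hence
$$\LL(mH)=m\LL H+(m''+\tilde\beta m')H\le m\LL H+\Big(\tilde\beta-\frac3{2r}\Big)m'H.$$
Off the strips both terms are non-positive. On $\lambda_j\Sigma_j$ the right-hand side is at most
$$\Big(\frac{18\eta_j}{\lambda_j^2}-\frac{N_j}{2\lambda_j}\cdot\frac{900\eta_j}{25\lambda_jN_j}\Big)H=0.$$
Thus $V=e^{\eta_*}mH$ satisfies {\bf(A2)}. Since $1/a-1/2=(1/2-1/p_0)^+$, Theorem \ref{T2} gives (1) and the geometric assertions.

(c) \emph{Proof of $(2)$ and $(3)$.} The best constants in \eqref{G}, \eqref{LS} and \eqref{HA} do not change when $g$ is replaced by $\lambda_j^{-2}g$. In the coordinates $x/\lambda_j$, the latter metric is one of those in Lemma \ref{L2} with $N=N_j$. Its $y$-lines have unit speed.

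If $j$ corresponds to \eqref{a}, integrating \eqref{G} along the line $r=3N_j$ shows that $C_{p_j}(M)\ge j$. For $p<p_0$ we have $C_p(M)\ge C_{p_j}(M)$ for large $j$, which proves (2). If $j$ corresponds to \eqref{b}, any constant in \eqref{LS} is at least $j$. Finally, \eqref{HA} gives $|\nn\sqrt{-\log P_1f}|\le\sqrt K/2$. So $K\ge4j^2$ whenever $j$ corresponds to \eqref{c}. This proves (3).
\end{proof}

\section{Proofs of Corollary \ref{C1} and Proposition \ref{P1}}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $M$ from Theorem \ref{T1} with $p_0=2$ and $\vv=C-1$. By approximation, \eqref{G} with $p=2$ extends to $C_b^1(M)$. Then \eqref{PO} follows from
$$P_tf^2-(P_tf)^2=2\int_0^tP_s|\nn P_{t-s}f|^2\,ds.$$
For \eqref{LH} we use the argument of \cite{RW}. Let $(z_s)_{s\in[0,t]}$ be a minimal geodesic from $z$ to $z'$, and let $I_s=P_s|\nn\log P_{t-s}f|^2(z_s)$. Then
$$\frac d{ds}(P_s\log P_{t-s}f)(z_s)\le-I_s+\frac{C\rho(z,z')}t\sqrt{I_s}\le\frac{C^2\rho(z,z')^2}{4t^2},$$
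and integration gives \eqref{LH}.

Suppose that \eqref{WH} holds. Let $0\le f\le1$, $f\not\equiv0$, and $u=-\log P_tf$. As $f^\alpha\le f$,
$$u(z')\le\inf_{\alpha>1}\Big\{\alpha u(z)+\frac{K\alpha\rho(z,z')^2}{(\alpha-1)t}\Big\}=\Big(\sqrt{u(z)}+\rho(z,z')\sqrt{K/t}\Big)^2.$$
This implies \eqref{HA} with constant $4K$, contrary to Theorem \ref{T1}(3).
\end{proof}

The drifts in Proposition \ref{P1} act so quickly that they almost transport the process by a diffeomorphism. Let $\Phi_\tau$, $\tau\in\R$, be a smooth family of increasing diffeomorphisms of $\R$. Assume that $\Phi_\tau=\mathrm{id}$ for $\tau\le-1$, $\Phi_\tau=\Phi_1$ for $\tau\ge1$, and $\Phi_\tau'=1$ outside a fixed compact interval. For $s_*\in[0,1]$ and $R\ge2$, define
\begin{equation}\label{BR}
\gamma(\tau,\cdot)=(\pp_\tau\Phi_\tau)\circ\Phi_\tau^{-1},\qquad b_R(s,y)=R\gamma(R(s-s_*),y).
\end{equation}
Then $b_R\in\D$, and it vanishes unless $s\in[s_-,s_+]$, where $s_\pm=s_*\pm1/R$.

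\begin{lem}\label{L3}
Let $b=b_R$, $s\in[s_-,s_+]$ and $\Phi^s=\Phi_1\circ\Phi_{R(s-s_*)}^{-1}$. There is a constant $c$, depending only on the family $\Phi_\tau$, such that $|\log J_{s,s_+}|\le c$ and
$$|Y_{s_+}-\Phi^s(Y_s)|+|\log J_{s,s_+}-\log(\Phi^s)'(Y_s)|\le c\sup_{t\in[s,s_+]}|B_t-B_s|.$$
Consequently, $\limsup_{R\to\infty}\eta(b_R)\le2q\sup_{\tau,y}|\log\Phi_\tau'(y)|$.
\end{lem}

\begin{proof}
The map $\Phi^s$ is the flow of $\dot y=b_R$ from time $s$ to time $s_+$. The time integrals of $\|\pp_yb_R\|_\infty$ and $\|\pp_y^2b_R\|_\infty$ do not depend on $R$. So the first two bounds follow from Gronwall's lemma. They give the stated bound on $|\log h_{b_R}|$ for $s\in[s_-,s_+]$. For earlier times use the Markov property, and for later times $h_{b_R}=1$.
\end{proof}

For \eqref{b} and \eqref{c} we need a nearly isometric flow whose Hamilton--Jacobi equation has a solution with a prescribed slope at one point. The failure of Lipschitz bounds for such equations with rough coefficients is known, see \cite{CC}. We use a short argument in the style of convex integration \cite{Gr}.

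\begin{lem}\label{L4}
For any $\alpha,\Lambda>0$ there are a family $\Phi_\tau$ as above, with $|\log\Phi_\tau'|<\alpha$, and a function $A(\tau,y)$ such that $A-(y-\tau)$ belongs to $C_b^\infty(\R^2)$ and vanishes for $|\tau|\ge1$, and
\begin{equation}\label{HJ}
A_\tau+\gamma A_y+A_y^2=0,\qquad A_y(0,0)=\Lambda.
\end{equation}
\end{lem}

\begin{proof}
The open set $\Omega=\{(k,l):k<0<l,\ |\log(l/\sqrt{-k})|<\alpha\}$ contains the arc of the parabola $(-l^2,l)$ between $l=1$ and $l=\Lambda$. Let $2\vv_0$ be the distance from this arc to $\pp\Omega$. Call a smooth function $S(\tau,\xi)$ admissible if $\nn S\in\Omega$ everywhere and $S=\xi-\tau$ outside a compact subset of $(-1,1)^2$.

Suppose that $S$ is admissible and $\nn S(0)$ lies on the arc. For $e\in\R^2$, the function $x\mapsto\langle e,x\rangle\chi(|x|/\varrho)$ on $\R^2$ has gradient $e$ at $0$. Its gradient is bounded by $c_0|e|$, with $c_0$ independent of $\varrho$. If $c_0|e|\le\vv_0$, adding it to $S$ preserves admissibility for small $\varrho$, by continuity of $\nn S$. Starting from $\xi-\tau$, finitely many such steps give an admissible $S$ with $\nn S(0)=(-\Lambda^2,\Lambda)$.

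Define $\Phi_\tau(0)=0$, $\Phi_\tau'=S_\xi/\sqrt{-S_\tau}$, and $A(\tau,\Phi_\tau(\xi))=S(\tau,\xi)$. Then $A_\tau+\gamma A_y=S_\tau$ and $A_y=\sqrt{-S_\tau}$, which gives \eqref{HJ}. The other properties follow from admissibility.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Fix $\alpha>0$ with $4q\alpha<\eta$.

{\bf Proof of \eqref{a}.} We build a Riesz product into the derivative of the flow. Let $p'=p/(p-1)>q$. Using normalized $L^q$ and $L^{p'}$ norms on a period, set
$$\vartheta(\sigma,\xi)=\frac{e^{\sigma\cos\xi}}{\|e^{\sigma\cos}\|_q}\quad(0\le\sigma\le\alpha),\qquad \Theta=\|\vartheta(\alpha,\cdot)\|_{p'}>1.$$
Then $\|\vartheta(\sigma,\cdot)\|_q=1$ and $|\log\vartheta|\le2\alpha$.

Consider pairs $(b,\psi)$ such that $b\in\D$, $\eta(b)<\eta$, $b=0$ for $s\ge1-\vv_0$ with some $\vv_0\in(0,1)$, and $0\le\psi\in C_0^\infty(\R)$, $\psi\not\equiv0$. For such a pair put
$$\mathscr R(b,\psi)=\frac{\E^{0,0}[J_{0,1}\psi(Y_1)]}{(\E^{0,0}\psi(Y_1)^p)^{1/p}}>0.$$
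We claim that there is another such pair with $\mathscr R(\tilde b,\tilde\psi)\ge\sqrt\Theta\,\mathscr R(b,\psi)$.

Take $\chi_0\in C_0^\infty(\R;[0,1])$ equal to $1$ on the support of $\psi$. For $\omega>0$, define $\Phi$ by
$$\Phi(0)=0,\qquad \Phi'(y)=\vartheta(\alpha\chi_0(y),\omega y).$$
Let $\Phi_\tau$ pass smoothly from $\mathrm{id}$ to $\Phi$ through their convex combinations, so that $|\log\Phi_\tau'|\le2\alpha$. With $s_*=1-2/R$ in \eqref{BR} and $R>3/\vv_0$, put
$$\tilde b=b+b_R,\qquad \tilde\psi=\big(\psi\,(\Phi')^{p'-1}\big)\circ\Phi^{-1}.$$
Note that $\tilde b=0$ for $s\ge1-1/R$. We take first $\omega$ and then $R$ large.

For $s\ge1-\vv_0$ we have $h_{\tilde b}=h_{b_R}$, and $\eta(b_R)<\eta$ for large $R$ by Lemma \ref{L3}. For $s<1-\vv_0$,
$$h_{\tilde b}(s,y)=\E^{s,y}\big[J_{s,1-\vv_0}^q\,h_{b_R}(1-\vv_0,Y_{1-\vv_0})\big],$$
where $Y$ and $J$ are those of $b$. By Lemma \ref{L3}, as $R\to\infty$ the function $h_{b_R}(1-\vv_0,\cdot)$ tends uniformly to $e^{\vv_0\pp_y^2}(\Phi')^q$. The functions $(\Phi')^q-1$ are uniformly bounded, have a common compact support, and tend weakly to $0$ as $\omega\to\infty$. Hence $e^{\vv_0\pp_y^2}(\Phi')^q\to1$ uniformly. So $h_{\tilde b}/h_b$ is uniformly as close to $1$ as we wish for $s<1-\vv_0$, and $\eta(\tilde b)<\eta$.

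Again by Lemma \ref{L3}, as $R\to\infty$ the pair $(Y_1,J_{0,1})$ of $\tilde b$ converges to $(\Phi(Y_1),J_{0,1}\Phi'(Y_1))$, and its second component stays bounded. Therefore
$$\lim_{R\to\infty}\mathscr R(\tilde b,\tilde\psi)=\frac{\E^{0,0}[J_{0,1}\psi(Y_1)\Phi'(Y_1)^{p'}]}{(\E^{0,0}[\psi(Y_1)^p\Phi'(Y_1)^{p'}])^{1/p}}.$$
The law of $Y_1$ is absolutely continuous. By the Riemann--Lebesgue lemma, as $\omega\to\infty$ this quotient tends to $\Theta^{p'-p'/p}\mathscr R(b,\psi)=\Theta\mathscr R(b,\psi)$. The claim follows.

Starting from $b=0$ and iterating, we reach a pair with $\mathscr R(b,\psi)>K$. Let $\phi(y)=\chi(y/k)\int_0^y\psi$. Then $\phi'\to\psi$ uniformly as $k\to\infty$, so for large $k$,
$$(T\phi)'(0)=\E^{0,0}[J_{0,1}\phi'(Y_1)]>K(T|\phi'|^p(0))^{1/p}.$$
By continuity, \eqref{a} holds on a short interval.

\medskip
In the remaining two parts, $b=b_R$ is built from Lemma \ref{L4}. By Lemma \ref{L3}, $\eta(b_R)<\eta$ for large $R$. All $O(\cdot)$ terms refer to $R\to\infty$ with $\Lambda$ fixed.

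\medskip
{\bf Proof of \eqref{b}.} Take $2K\Lambda^2<1$, $s_*=1$ and $y_1=-2Rs_-$. Let $\pi(s,\cdot)$ be the density of $Y_s$ given $Y_0=y_1$. It solves $\pi_s=\pi_{yy}-(b_R\pi)_y$. By \eqref{HJ}, the function $k(s,y)=\pi(s,y)\exp[RA(R(s-1),y)]$ solves
$$k_s=k_{yy}-R(2A_y+\gamma)k_y-R(A_{yy}+\gamma_y)k,\qquad s\in[s_-,1],$$
and it grows at most exponentially in $y$. Up to time $s_-$ there is no drift, so
$$k(s_-,y)=(4\pi s_-)^{-1/2}e^{2R-R^2}e^{-y^2/(4s_-)}.$$
The lower order coefficients are $O(R)$, and the time interval has length $1/R$. The Feynman--Kac formula therefore gives
\begin{equation}\label{DE}
\pi(1,y)e^{RA(0,y)}=e^{2R-R^2+O(1)}\quad\text{uniformly for }|y|\le1.
\end{equation}

Let $\mu$ be the law of $Y_1$. Choose a non-zero $\chi_0\in C_0^\infty((-1,1))$ supported where $|A_y(0,\cdot)|\le2\Lambda$, and put $\phi=\chi_0e^{RA(0,\cdot)/2}$. Then
$$|\phi'|^2\le2|\chi_0'|^2e^{RA(0,\cdot)}+2\Lambda^2R^2\phi^2,$$
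so \eqref{DE} gives $\mu(|\phi'|^2)\le(2\Lambda^2R^2+O(1))\mu(\phi^2)$. On the other hand, by Jensen's inequality and \eqref{DE},
$$\mu\Big(\phi^2\log\frac{\phi^2}{\mu(\phi^2)}\Big)\ge\mu(\phi^2)\log\frac1{\mu([-1,1])}\ge(R^2-O(R))\mu(\phi^2).$$
Thus \eqref{b} holds for large $R$.

\medskip
{\bf Proof of \eqref{c}.} Take $\Lambda>2K$ and $s_*=0$, and let $w(s,y)=\exp[RA(Rs,y)]$. By \eqref{HJ},
$$(\pp_s+\pp_y^2+b_R\pp_y)w=RA_{yy}w,\qquad w(1,y)=e^{Ry-R^2}.$$
The function $\phi(y)=e^{-R^2-2R}w(1,y)\chi(y-2R)$ takes values in $[0,1]$. Conjugating by $w$ and using the Feynman--Kac formula, we obtain
$$T\phi(y)=e^{-R^2-2R}w(0,y)\,\E\Big[\chi(\hat Y_1-2R)\exp\int_0^1RA_{yy}(Rs,\hat Y_s)\,ds\Big],$$
where $\hat Y_0=y$ and $d\hat Y_s=R(\gamma+2A_y)(Rs,\hat Y_s)\,ds+\sqrt2\,dB_s$.

The integral is $O(1)$, because $A_{yy}(Rs,\cdot)=0$ for $s\ge1/R$. The drift of $\hat Y$ is $O(R)$ before time $1/R$ and equals $2R$ afterwards. So $\hat Y_1-2R$ is the sum of a variable bounded in probability and an independent centred Gaussian variable of variance $2(1-1/R)$. Hence the expectation is $e^{O(1)}$, uniformly for $|y|\le1$. It follows that
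$$\sqrt{-\log T\phi(y)}=R+1-\tfrac12A(0,y)+O(1/R),\qquad |y|\le1.$$
Since $A_y(0,0)>2K$, \eqref{c} holds with $y_1=0$, a small fixed $y_2>0$, and large $R$.
\end{proof}

\end{document}
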